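\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calP}{{\mathcal P}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\title[The congruence modulo four for the Wronski map]
{A short proof and a correction of the\\ congruence modulo four for the Wronski map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the congruence modulo four of Hein, Sottile, and Zelenko for
real points in fibers of the Wronski map.
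It rests on Sard's theorem and the intermediate value theorem, and it does not need a
fiber all of whose points are real.
The congruence was asserted for every real fiber, with points counted with multiplicity.
We show by an example that it is false in that generality.
We prove it for every fiber without a real Lagrangian point, and we give the
correction term for all other fibers.
\end{abstract}

\maketitle

\section*{Introduction}

A second involution commuting with complex conjugation arranges most nonreal solutions of
a real system of equations into sets of four.
The main exceptions are the solutions on which the two involutions agree.
For the Wronski map on the Grassmannian of $m$-planes in $2m$-space, these exceptions are
Hermitian matrices.
We count them modulo four, which is easier than counting the real solutions
because there is an obvious fiber containing no Hermitian matrix.

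Let $\C_d[t]$ and $\R_d[t]$ be the spaces of complex and of real polynomials of degree at
most $d$.
Sending the span of $f_0,\dotsc,f_{m-1}$ to the Wronskian
$\det\bigl(f_i^{(j)}\bigr)_{i,j=0}^{m-1}$ defines the {\sl Wronski map}
\[
  \Wr\ \colon\ \Gr(m,\C_{2m-1}[t])\ \longrightarrow\ \P(\C_{m^2}[t])\,.
\]
It is a finite map~\cite{EH}, and its degree is Schubert's number
\[
  \#^G_{m,m}\ =\ \frac{(m^2)!\cdot 1!\,2!\dotsb(m{-}1)!}{m!\,(m{+}1)!\dotsb(2m{-}1)!}\,.
\]
For a nonzero $\Phi\in\R_{m^2}[t]$, let $r(\Phi)$ be the number of real points of
$\Wr^{-1}(\Phi)$, each counted with its multiplicity in the scheme-theoretic fiber.

Hein, Sottile, and Zelenko~\cite{HSZ} discovered that $\Wr(H^\angle)=\Wr(H)$, where
$H^\angle$ is the annihilator of $H$ under the natural symplectic form on $\C_{2m-1}[t]$.
As in their paper, $H$ is {\sl Lagrangian} if $H^\angle=H$ and {\sl Hermitian} if
$H^\angle=\overline{H}$.
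Their main result~\cite[Theorem~1]{HSZ} asserts that $r(\Phi)\equiv\#^G_{m,m}$ modulo four
for all $m\geq3$ and all real $\Phi$.
We prove it with one added hypothesis, because without a hypothesis it is false.

\begin{theorem}\label{Th:main}
 Let $m\geq 3$ and let $\Phi\in\R_{m^2}[t]$ be nonzero.
 If no real point of\/ $\Wr^{-1}(\Phi)$ is Lagrangian, then
 $r(\Phi)\equiv\#^G_{m,m}\pmod 4$.
\end{theorem}

\begin{theorem}\label{Th:counter}
 Let $m=3$ and $\Phi=t^9-30t^5-15t$.
 Then $r(\Phi)$ is divisible by four, whereas $\#^G_{3,3}=42$.
\end{theorem}

Theorem~\ref{Th:main} applies to all regular values, and it also allows multiple points
and nonreal Lagrangian points.
It covers every fiber reached by the argument in~\cite{HSZ}, whose Lemma~5 assumes that the
fibers being compared have no Lagrangian points.

The same proof handles the remaining fibers.
When $\Phi$ moves to a nearby real regular value, a real Lagrangian point $L$ of its fiber
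splits into simple points, an even number of which are Hermitian.
We will see that the parity $\delta(L)\in\{0,1\}$ of half this number depends only on $L$.

\begin{theorem}\label{Th:all}
 Let $m\geq 3$.
 For every nonzero $\Phi\in\R_{m^2}[t]$,
\[
   r(\Phi)\ \equiv\ \#^G_{m,m}\ +\ 2\sum_L\delta(L)\pmod 4\,,
\]
 where the sum is over the real Lagrangian points $L$ of\/ $\Wr^{-1}(\Phi)$.
\end{theorem}

The lower bound of~\cite[Corollary~2]{HSZ} needs no correction.

\begin{corollary}\label{C:lower}
 When $m=3$, we have $r(\Phi)\geq2$ for every nonzero $\Phi\in\R_9[t]$.
\end{corollary}

We know of two earlier proofs of the congruence, the original one and that of the
sequel~\cite{HSZ2}.
Both papers also treat other symmetric Schubert problems, which we do not consider.
Each proof shows that the number of real points is constant modulo four, by following the
complex solutions along a path and examining their collisions.
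Each then finds the constant from a theorem providing a fiber whose points are all real.
This is Sottile's theorem~\cite{So99} in~\cite{HSZ}, and the theorem of Mukhin, Tarasov, and
Varchenko~\cite{MTV} in~\cite{HSZ2}.

Our proof uses no such reality theorem, no Schubert varieties, and no analysis of
collisions.
We write the Wronskian as $\det(X+A(t))$ with $A(t)$ symmetric.
If $X$ is Hermitian, then $X+A(t)$ passes from negative definite to positive definite as
$t$ traverses $\R$, so its determinant cannot be a constant multiple of $t^{m^2}+1$.
The Hermitian matrices over a general segment from $\Phi$ to an omitted value form a curve
whose arcs are paired by transposition, and so its endpoints come in fours.

Several ingredients are not new.
The involution, the Hermitian real form, their description by matrices, and the role of
codimension two are from~\cite{HSZ}, where Remark~6 already notes that the number of
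Hermitian points is constant modulo four.
Writing the Wronskian as a pole placement determinant is familiar from the work of
Eremenko and Gabrielov~\cite{EG}, and the link with symmetric linear systems is developed
in~\cite{HuSZ}.
Counting endpoints of arcs is the usual argument for the degree modulo two~\cite[\S4]{Mi},
and forcing eigenvalues through zero is the idea behind the Sturm theorems for the Maslov
index~\cite{Ar}.
What we add is the omitted value, which replaces the reality theorems, together with
Theorems~\ref{Th:counter} and~\ref{Th:all}.
No result of~\cite{HSZ,HSZ2} is used.

Section~\ref{S:def} puts the Wronski map in matrix form, and Section~\ref{S:lemmas} counts
the Hermitian points of a regular fiber.
Theorem~\ref{Th:main} and Corollary~\ref{C:lower} follow in Section~\ref{S:proof}.
Section~\ref{S:Lagr}, which is not needed for them, proves Theorems~\ref{Th:counter}
and~\ref{Th:all}.

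\section{Definitions}\label{S:def}

Throughout, $m\geq3$ and $n:=m^2$.
Rows and columns of matrices are indexed by $0,\dotsc,m{-}1$.
Let $\calP(\C)$ and $\calP(\R)$ be the affine spaces of complex and of real monic
polynomials of degree $n$.

\subsection{Reduction to monic polynomials}
The symplectic form on $\C_{2m-1}[t]$ is
\[
  \langle f,g\rangle\ :=\ \sum_{k=0}^{2m-1}(-1)^k f^{(k)}(s)\,g^{(2m-1-k)}(s)\,.
\]
It does not depend on $s$, as its derivative telescopes to zero.
Thus translations of $t$ preserve the form, and they commute with $\Wr$.
The reversal $f\mapsto t^{2m-1}f(1/t)$ changes the sign of the form.
It replaces a Wronskian $\Phi$ by $\pm t^n\Phi(1/t)$, by multilinearity and the formula
\begin{equation}\label{Eq:monomial}
  \Wr(t^{a_0},\dotsc,t^{a_{m-1}})\ =\
  t^{a_0+\dotsb+a_{m-1}-\binom m2}\prod_{i<j}(a_j-a_i)\,.
\end{equation}
Given a nonzero real $\Phi$, a real translation makes $\Phi(0)\neq0$, and reversal then
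makes its degree $n$.
These substitutions respect multiplicities and the notions of real, Lagrangian, and
Hermitian.
We may therefore assume that $\Phi\in\calP(\R)$.

\subsection{Matrix form of the Wronski map}
By~\eqref{Eq:monomial}, $\Wr(H)$ has degree $n$ exactly when $H$ projects isomorphically
onto the span of $t^m,\dotsc,t^{2m-1}$.
Such an $H$ has a unique basis with $f_i^{(m)}=t^i$, and the lower coefficients of the $f_i$
are arbitrary.
We record them in the $m\times m$ matrix $X$ with entries
\[
   X_{ij}\ :=\ (-1)^j j!\,f_i^{(m-1-j)}(0)\,,
\]
and write $H=H_X$.
If $f_i$ and $g_j$ are these bases for $H_X$ and $H_Y$, then taking $s=0$ gives
$\langle f_i,g_j\rangle=(-1)^m(Y_{ji}-X_{ij})$, so that $(H_X)^\angle=H_{X^T}$.
Hence $H_X$ is real, Lagrangian, or Hermitian exactly when $X$ is real, symmetric, or
Hermitian, respectively.

\begin{lemma}\label{L:det}
 Up to a nonzero constant, the Wronskian of $H_X$ is $\det(X+A(t))$, where
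 $A(t)_{ij}:=t^{i+j+1}/(i{+}j{+}1)$.
\end{lemma}

\begin{proof}
 Integrating $t^jf_i^{(m)}=t^{i+j}$ by parts from $0$ to $t$ gives
\[
  t^jf_i^{(m-1)}-jt^{j-1}f_i^{(m-2)}+\dotsb+(-1)^jj!\,f_i^{(m-1-j)}
   \ =\ X_{ij}+A(t)_{ij}\,.
\]
 Thus $X+A(t)$ is the product of the matrix $\bigl(f_i^{(m-1-j)}\bigr)$ and a triangular
 matrix with constant diagonal entries $(-1)^jj!$.
\end{proof}

The Hilbert matrix $A(1)$ is positive definite, being the Gram matrix of
$1,t,\dotsc,t^{m-1}$ on $[0,1]$.
With $D:=\diag(1,t,\dotsc,t^{m-1})$, we have
\begin{equation}\label{Eq:asymptotic}
  X+A(t)\ =\ t\,D\bigl(A(1)+O(1/t)\bigr)D\qquad\mbox{as }|t|\to\infty\,.
\end{equation}
So over $\calP(\C)$ the Wronski map is
\[
  W\ \colon\ M_{m\times m}(\C)\ \longrightarrow\ \calP(\C)\,,\qquad
  W(X)\ :=\ \frac{\det(X+A(t))}{\det A(1)}\,.
\]
It is proper and finite of degree $\#^G_{m,m}$, as it is the restriction of $\Wr$ to the
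full preimage of $\calP(\C)$.
Since $A(t)$ is symmetric with real coefficients,
\begin{equation}\label{Eq:symmetry}
  W(X^T)\ =\ W(X)\qquad\mbox{and}\qquad W(\overline{X})\ =\ \overline{W(X)}\,.
\end{equation}
By the first identity, the differential of $W$ at a symmetric matrix vanishes on all
skew-symmetric matrices.
In particular, the fiber over a regular value contains no symmetric matrix.
Regular values of $W$ are always those of the complex map.
The critical values lie in a hypersurface, so almost every point of $\calP(\R)$ is a
regular value.

\subsection{Multiplicities}\label{S:mult}
Let $\Phi\in\calP(\R)$.
Center disjoint open balls $B_X$ of a common radius, for the Euclidean norm on matrix
entries, at the points $X\in W^{-1}(\Phi)$.
As $W$ is proper, $W^{-1}(U)\subset\bigcup B_X$ for a small convex open neighborhood $U$ of
$\Phi$ in $\calP(\R)$.
We use the standard description of multiplicity~\cite[Ch.~5, \S2]{GH}: if $U$ is small
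enough, then for each regular value $\Phi'\in U$, the number of points of $W^{-1}(\Phi')$ in
$B_X$ is the multiplicity of $X$.

By~\eqref{Eq:symmetry}, transposition and conjugation generate a group $K$ of four isometries
that preserves each fiber over $\calP(\R)$, and so permutes the balls.
An element of $K$ fixing a point of $B_X$ must therefore fix its center $X$.

\section{Two lemmas on Hermitian matrices}\label{S:lemmas}

The Hermitian matrices form a real vector space $\calH$ of dimension $n$.
By~\eqref{Eq:symmetry}, $W$ restricts to a proper map $\calH\to\calP(\R)$.
Our key observation is that this map is not surjective.

\begin{lemma}\label{L:omit}
 No Hermitian matrix $X$ satisfies $W(X)=t^n+1$.
\end{lemma}

\begin{proof}
 For real $t$ the matrix $X+A(t)$ is Hermitian.
 By~\eqref{Eq:asymptotic}, it is negative definite for $t\ll0$ and positive definite for
 $t\gg0$.
 Thus its least and its greatest eigenvalue each vanish at some real root of $W(X)$.
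 If $W(X)=t^n+1$, both must vanish at $-1$, so $X+A(-1)=0$.
 Then $(t+1)^m$ divides $t^n+1$, which is impossible as $t^n+1$ is square-free.
\end{proof}

\begin{lemma}\label{L:arcs}
 Let $\Phi\in\calP(\R)$ be a regular value.
 For almost every $\Psi\in\calP(\R)$, the set $C$ of Hermitian matrices over the line segment
 $[\Phi,\Psi]$ is a finite disjoint union of circles and closed arcs.
 The endpoints of the arcs are the Hermitian matrices over $\Phi$ and $\Psi$, and
 transposition interchanges the arcs in pairs.
\end{lemma}

\begin{proof}
 Let $\pi\colon\calH\smallsetminus W^{-1}(\Phi)\to S^{n-1}$ send $X$ to the direction of
 $W(X)-\Phi$.
 By Sard's theorem, almost every $\Psi$ is a regular value of $W$ whose direction from
 $\Phi$ is a regular value of $\pi$.
 Then $W|_{\calH}$ is transverse to the segment and to its endpoints.
 As $W$ is proper, $C$ is a compact one-manifold whose boundary is the part over $\Phi$ and
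 $\Psi$, and so it is a finite union of circles and arcs.

 At a symmetric matrix in $\calH$, the differential of $W|_{\calH}$ vanishes on the
 imaginary skew-symmetric matrices, so its rank is at most $n-\binom m2$.
 This is less than $n-1$ because $m\geq3$.
 Such a matrix is not over $\Phi$ and is a critical point of $\pi$, so it is not on $C$.
 Thus transposition acts on $C$ without fixed points.
 It cannot preserve an arc, since a continuous map of a closed interval to itself has a
 fixed point.
\end{proof}

\begin{corollary}\label{C:Hermitian}
 The number of Hermitian matrices over a regular value $\Phi\in\calP(\R)$ is divisible by
 four.
\end{corollary}

\begin{proof}
 The complement of $W(\calH)$ in $\calP(\R)$ is open as $W$ is proper, and it is nonempty by
 Lemma~\ref{L:omit}.
 Apply Lemma~\ref{L:arcs} with $\Psi$ in this complement.
 All endpoints then lie over $\Phi$, and each pair of arcs has four of them.
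\end{proof}

\section{The congruence modulo four}\label{S:proof}

Over a real regular value, the matrices that are neither real nor Hermitian form
$K$-orbits of size four, and no matrix is both.
So Corollary~\ref{C:Hermitian} is already the congruence for regular values.
We make the same count in a way that includes multiplicities.

\begin{proof}[Proof of Theorem~$\ref{Th:main}$]
 Let $\Phi\in\calP(\R)$ be arbitrary, and take balls $B_X$ and a regular value $\Phi'\in U$
 as in Subsection~\ref{S:mult}.
 Let $S$ be the set of points of $W^{-1}(\Phi')$ lying in balls with nonreal centers.
 It is $K$-stable and has $\#^G_{m,m}-r(\Phi)$ elements, none of them real or symmetric.
 Its non-Hermitian elements therefore form $K$-orbits of size four.

 A Hermitian point of $W^{-1}(\Phi')$ outside $S$ lies in a ball whose center is both
 real and Hermitian, that is, real symmetric.
 For a real symmetric $L\in W^{-1}(\Phi)$, let $h_L(\Phi')$ be the number of Hermitian points
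 of $W^{-1}(\Phi')$ in $B_L$.
 Corollary~\ref{C:Hermitian}, applied to $\Phi'$, gives
\begin{equation}\label{Eq:count}
   \#^G_{m,m}-r(\Phi)\ +\ \sum_L h_L(\Phi')\ \equiv\ 0\pmod 4\,.
\end{equation}
 Under the hypothesis of the theorem, the sum is empty.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{C:lower}$]
 With $\Phi'$ as above, Theorem~\ref{Th:main} gives $r(\Phi')\equiv42\pmod4$, so
 $r(\Phi')\geq2$.
 The real points over $\Phi'$ lie in balls with real centers, so $r(\Phi)\geq r(\Phi')$.
\end{proof}

\section{Fibers with a real Lagrangian point}\label{S:Lagr}

\subsection{The correction term}
We keep the notation of Section~\ref{S:proof}.
Transposition preserves $B_L$ and acts freely on $W^{-1}(\Phi')$, so $h_L(\Phi')$ is even.
Define $\delta(L)$ to be the parity of $\frac12h_L(\Phi')$.

\begin{proof}[Proof of Theorem~$\ref{Th:all}$]
 The congruence is~\eqref{Eq:count}, so we need only show that $\delta(L)$ does not depend on
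 the choices made.
 Apply Lemma~\ref{L:arcs} to $\Phi'$.
 For almost every $\Psi\in U$, the curve over $[\Phi',\Psi]\subset U$ has each of its arcs
 inside a single ball, and the arcs inside $B_L$ are paired by transposition.
 Hence $h_L(\Phi')+h_L(\Psi)\equiv0\pmod 4$.
 Given two regular values in $U$, one $\Psi$ serves for both, so $h_L$ is constant modulo
 four on the regular values in $U$.
 Finally, shrinking the balls does not change $h_L(\Phi')$ when $\Phi'$ is close enough to
 $\Phi$.
\end{proof}

\subsection{A fiber where the uncorrected congruence fails}
The polynomial of Theorem~\ref{Th:counter} is odd.
This gives its fiber one more symmetry, and reduces the count to three explicit points.

\begin{proof}[Proof of Theorem~$\ref{Th:counter}$]
 We show that the total multiplicity $42-r(\Phi)$ of the nonreal points is $2$ modulo four.
 A symmetric point $X$ of the fiber has even multiplicity, as transposition acts freely on
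 $B_X\cap W^{-1}(\Phi')$.
 The nonreal symmetric points occur in conjugate pairs of equal multiplicity, so they
 contribute a multiple of four.
 It remains to count the set $Z$ of points of the fiber that are neither real nor symmetric.

 Let $E:=\diag(1,-1,1)$ and $\sigma(X):=-EXE$.
 Since $A(t)=-EA(-t)E$, we have $W(\sigma X)(t)=-W(X)(-t)$.
 As $\Phi$ is odd, $\sigma$ acts on its fiber and preserves multiplicities.
 It commutes with conjugation and with transposition $\tau$, so the group
 $G:=\{1,\tau,\sigma,\sigma\tau\}$ acts on $Z$.
 Free orbits contribute a multiple of four, and $\tau$ has no fixed point in $Z$.
 Thus only the points fixed by $\sigma$ or by $\sigma\tau$ matter.
 These have the form
\[
  X\ =\ \begin{pmatrix}0&a&c\\ a'&0&b'\\ -c&b&0\end{pmatrix},
\]
 with $c=0$ for $\sigma$, and with $(a',b')=(a,b)$ for $\sigma\tau$.
 Here $\det A(1)=1/2160$, and in either case expanding the determinant gives
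\begin{multline*}
  W(X)\ =\ t^9-36(a+a')\,t^7-\bigl(432aa'+180(b+b')\bigr)t^5\\
   +720(ab'+a'b+c^2)\,t^3-2160\,bb'\,t\,.
\end{multline*}
 So $W(X)=\Phi$ becomes
\[
  a'=-a\,,\qquad 72a^2=30(b+b')-5\,,\qquad a(b'-b)+c^2=0\,,\qquad bb'=\tfrac1{144}\,.
\]
 If $a=0$, then $c=0$ and $b=b'=\frac1{12}$.
 This is a real symmetric matrix $L$, which is not in $Z$.
 If $a\neq0$, then $a'\neq a$, so we are in the case $c=0$, and $b=b'=\pm\frac1{12}$.
 The second equation forces $b=-\frac1{12}$ and $a^2=-\frac5{36}$.
 This gives exactly two points $X_\pm$ of $Z$.

 We check that both are simple.
 The image of the differential of $W$ at $X$ is spanned by the nine $2\times2$ minors of
 $X+A(t)$.
 At either of $X_\pm$ these are
\begin{gather*}
  \frac{t^8}{240}+\frac{t^4}{24}-\frac1{144}\,,\qquad
  \frac{4t^6}{45}\,,\qquad
  \frac{3t^4-5}{36}\,,\qquad
  \frac{t^6}{72}-\frac{t^2}{24}\pm \frac{a(3t^4-1)}{12}\,,\\
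  \frac{t^7}{60}+\frac{t^3}{36}\pm\frac{at^5}{5}\,,\qquad
  \frac{t^5-t}{12}\pm\frac{at^3}{3}\,.
\end{gather*}
 Since $a\neq0$, the span of the first line contains $t^6$, $3t^4-5$, and $3t^4-1$, and hence
 $1,t^4,t^2,t^8$.
 The span of the second contains $t^5$ and $t^3$, and hence $t^7$ and $t$.
 Thus the differential is an isomorphism onto $\C_8[t]$, and $X_\pm$ have multiplicity one.
 Therefore $42-r(\Phi)\equiv2\pmod4$.
\end{proof}

\begin{remark}
 The three points can be checked directly with~\eqref{Eq:monomial}.
 The matrices $L$ and $X_\pm$ correspond to
\[
  \Span\{t^3,\ t^4+1,\ t^5-5t\}\quad\mbox{and}\quad
  \Span\{t^3-\alpha t,\ t^4-2\alpha t^2-1,\ t^5+5t\}\,,
\]
 where $\alpha=\pm\sqrt{-5}$.
 Each of these bases has Wronskian $2(t^9-30t^5-15t)$.
\end{remark}

\begin{remark}
 This polynomial has nine distinct roots, so its fiber is the intersection of nine Schubert
 hypersurfaces given by distinct osculating flags.
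 It is therefore also a counterexample to~\cite[Theorem~2]{HSZ2} as stated with
 multiplicities.
 The step that fails is the limiting argument of~\cite[Remark~10]{HSZ2}, which admits
 Lagrangian points in one fiber.
 As~\eqref{Eq:count} shows, an odd number of conjugate pairs of Hermitian points can converge
 to a real Lagrangian point, where they are counted as real.
\end{remark}

We have not determined whether the correction term in Theorem~\ref{Th:all} can be nonzero
modulo four when $m\geq4$.

\end{document}
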